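\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}
{\Large\bf Fredholm Determinants in ASEP\\[1ex] with General Initial Condition}
\end{center}

\begin{abstract}
For the asymmetric simple exclusion process (ASEP) with step initial
condition, Tracy and Widom expressed the distribution of the $m$th particle as
an integral of a Fredholm determinant. We extend this to every initial
configuration with a left-most particle, and to the joint distribution of any
number of particles. Their kernel is multiplied by a rational function, and the
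determinant is integrated against an explicit measure that encodes the initial
configuration. For a step with $r$ holes this is an $r$-fold contour integral.
We show that for a generic configuration the resulting series is not, term by
term, the expansion of a single determinant. We also find the joint scaling
limit of the first $m$ particles, which is the same for every infinite initial
configuration.
\end{abstract}

\head{I. Introduction}

The asymmetric simple exclusion process (ASEP), introduced by Spitzer
\cite{Sp}, is a system of particles on $\Z$, at most one to a site. Each
particle attempts to jump one step to the right at rate $p$ and one step to the
left at rate $q=1-p$, and an attempt succeeds if the target site is vacant. When
$p$ or $q$ is zero the process is totally asymmetric (TASEP). We assume
throughout that $p,q>0$.

We allow any initial configuration $Y$ that has a left-most particle. After a
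translation $Y\subset\Z^+$, and we call the points of $\Z^+\setminus Y$ the
\emph{holes} of $Y$. The step initial condition is the case of no holes. We
write $x_m(t)$ for the position at time $t$ of the $m$th particle from the left,
with $x_m(t)=+\infty$ if $m>|Y|$.

Tracy and Widom \cite{TW1} found the distribution of $x_m(t)$ as a series of
multiple integrals. For the step they summed the series in terms of a Fredholm
determinant \cite{TW2}, and this was the basis of their limit theorems
\cite{TW3}. Determinants have since been found for several random initial
conditions: step Bernoulli \cite{TW4,BCS}, generalized step Bernoulli \cite{AB},
and two-sided Bernoulli \cite{A}. For the flat initial condition there is a
Pfaffian formula for a generating function \cite{OQR}. For general initial
conditions, convergence to the KPZ fixed point is known \cite{ACH}, and the law
of a second-class particle has been expressed through the process started from
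a step \cite{BD}. But as far as we know, determinant formulas for general
deterministic initial conditions exist only in the totally asymmetric case
\cite{MQR}.

Less is known about several particles, even for the step. Joint probabilities
were written as sums of multiple integrals in \cite{TW5}, and there is a
two-point series for the stochastic six-vertex model in \cite{D}. A Fredholm
determinant was obtained in \cite{TW6} for the probability that several
particles form a contiguous block. That paper is the closest to this one.

Here we remove both restrictions in \cite{TW2}, to the step and to one particle.
In Section II we give a representation by Fredholm determinants for every $Y$,
first for $x_m(t)$ and then for the joint distribution of
$x_1(t),\ldots,x_m(t)$. The configuration enters only through an explicit
complex measure $\mu_Y$, independent of $m$, $x$ and $t$, against which the
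determinant is integrated.

One would most like a single determinant for every $Y$. In Section III we show
that there is one when $Y$ has one hole, but that in the term-by-term sense of
\cite{TW2} there is none for generic $Y$. This does not exclude determinants of
some other form. When $Y$ has infinitely many holes $\mu_Y$ has components of all
dimensions, and we have not extracted KPZ asymptotics from the formula.

In Section IV we turn to the limit $t\to\infty$ with $m$ fixed. For one particle
and the step it was conjectured in \cite{TW2} and proved in \cite{TW3}; see also
\cite{BO}. We find the joint limiting density of the first $m$ particles for
every infinite $Y$.

\head{II. Determinant Representation}

As in \cite{TW2} let
\[
\tau=p/q,\qquad (\la;\tau)_m=\prod_{i=0}^{m-1}(1-\la\tau^i),\qquad
\ep(\xi)=p\,\xi^{-1}+q\,\xi-1,
\]
and let $K$ be the operator with kernel
\[
K(\xi,\xi')=\frac{\xi^x\,e^{\ep(\xi)t}}{p+q\xi\xi'-\xi}
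\]
on the circle $\C_R=\{|\xi|=R\}$.\footnote{Circles are described
counterclockwise and vertical lines upward, and each contour integration
carries the factor $1/2\pi i$.} We take $R$ sufficiently large, depending only
on $\tau$, and set $\rho=2\tau/R$. For a function $g$ we write $gK$ for the
operator with kernel $g(\xi)K(\xi,\xi')$. Define
\[
U(\xi,\xi')=\frac{\xi-\xi'}{\xi\xi'-(1+\tau)\xi'+\tau},\qquad
G(z,\xi)=\frac{z+\xi-1-\tau}{z\xi-\tau},
\]
and for finite sequences $z$ and $\zeta$ put
\[
g_z(\xi)=\prod_jG(z_j,\xi),\qquad U_\zeta(\xi)=\prod_jU(\zeta_j,\xi).
\]

To a set $H=\{b_1<\cdots<b_n\}\subset\Z^+$ we associate the complex measure
\[
d\nu_H(z)=\prod_{i<j}U(z_i,z_j)\,\prod_{j=1}^n\frac{z_j^{b_j-1}\,dz_j}{z_j-1}
\]
on $\C_\rho^n$. For $n=0$ this is a unit mass at the empty sequence, where
$g_z=1$. If the holes of $Y$ are $h_1<h_2<\cdots$ we define, on the disjoint
union of the $\C_\rho^n$,
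\begin{equation}\label{mu}
\mu_Y=\sum_{n\ge0}\ \sum_{i_1<\cdots<i_n}\tau^{-\sum_j(i_j-j)}\;
\nu_{\{h_{i_1},\ldots,h_{i_n}\}}.
\end{equation}

\stm{Theorem 1.} \emph{For every $Y\subset\Z^+$,
\begin{equation}\label{one}
\PP_Y(x_m(t)\le x)=\int\!\!\int
\frac{\det(I-\la q\,g_zK)}{(\la;\tau)_m}\,d\mu_Y(z)\,\frac{d\la}{\la},
\end{equation}
where the $\la$-contour is a circle enclosing $0,1,\tau^{-1},\ldots,\tau^{1-m}$.
The integral converges absolutely. If $Y$ has only $r$ holes, then $\mu_Y$ may be
replaced by the single measure $\nu_{\{h_1,\ldots,h_r\}}$, taken over $\C_R^r$.}

\medskip
When there are no holes this is the main theorem of \cite{TW2}. For the joint
distribution we define, for $X=\{x_1<\cdots<x_l\}$ and $x\ge x_l$,
\begin{multline*}
D_Y(X,x;\la)=\int\!\!\int_{\C_R^l}\ \prod_{i<j}U(\zeta_i,\zeta_j)\,
\prod_{j=1}^l\frac{\zeta_j^{x_j-1}e^{\ep(\zeta_j)t}\,g_z(\zeta_j)}{\zeta_j-\tau}\\
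\times\det(I-\la q\,g_zU_\zeta K)\,d\zeta\,d\mu_Y(z).
\end{multline*}

\stm{Theorem 2.} \emph{For every $Y\subset\Z^+$ and $X=\{x_1<\cdots<x_m\}$,
\[
\PP_Y\big(x_1(t)=x_1,\ldots,x_m(t)=x_m\big)=D_Y(X,x_m;1).
\]
The last two assertions of Theorem 1 hold here also.}

\medskip
Both theorems come from one formula. Let $\eta_y$ be the occupation number of
site $y$, let $N_y$ be the number of particles in $(-\infty,y]$, and put
\[
Q_X=\prod_{y\in X}\eta_y\,\tau^{N_{y-1}}.
\]
Inside an expectation these refer to time $t$, while $Q_X(Y)$ is the value at the
configuration $Y$. We shall prove that for $|X|=l\ge0$, $X\subset(-\infty,x]$ and
all complex $\la$,
\begin{equation}\label{master}
\E_Y\big[Q_X\,(\la;\tau)_{N_x-l}\big]=\tau^{l(l-1)/2}\,D_Y(X,x;\la).
\end{equation}
(Observe that $Q_X=0$ unless $N_x\ge l$.) The integral of
$(\la;\tau)_N/(\la\,(\la;\tau)_m)$ over the $\la$-contour is 1 if $N\ge m$ and 0
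otherwise, so the case $l=0$ gives (\ref{one}). If $\la=1$, $l=m$ and $x=x_m$,
the random variable on the left is $\tau^{m(m-1)/2}$ times the indicator of the
event in Theorem 2.

We first settle convergence. Identity (3) of \cite{TW2}, a form of the Cauchy
determinant, reads in our notation
\begin{equation}\label{cauchy}
\det\Big(\frac{q}{p+q\xi_i\xi_j-\xi_i}\Big)_{i,j\le k}
=\tau^{k(k-1)/2}\prod_{i\ne j}U(\xi_i,\xi_j)\,
\prod_i\frac1{(\xi_i-1)(\xi_i-\tau)}.
\end{equation}
Let $C\ge1$ denote constants depending only on $\tau$. We have $|U|\le C/R$ on
$\C_R^2$ and on $\C_\rho^2$, and $|G(z,\xi)|\le CR$ for $|z|=\rho$, $|\xi|\ge R$.
Since $h_i\ge i$ and $\rho/\tau=2/R$, the summand in (\ref{mu}) has total
variation at most
\[
(C/R)^{n^2}\prod_j(2/R)^{i_j-j}.
\]
So the $n$-dimensional part of $\mu_Y$ has total variation at most $(C/R)^{n^2}$.
By (\ref{cauchy}), this part and the $k$th term of the Fredholm expansion
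contribute to $D_Y$ at most
\[
B^{n+k}(C/R)^{n^2+k^2}(CR)^{nk}\le B^{n+k}(C^3/R)^{(n^2+k^2)/2},
\]
where $B$ is independent of $n$, $k$, $Y$ and is locally bounded in $\la$. This is
summable when $R>C^3$. The bounds do not depend on $Y$, so by dominated
convergence $D_Y$ is continuous in $Y$ for the product topology on
$\{0,1\}^{\Z^+}$.

Next we record three identities. For variables $\xi_1,\ldots,\xi_k$ let
\[
\Phi(\zeta)=\prod_bU(\zeta,\xi_b)^{-1},\qquad
\Phi_a=\prod_{b\ne a}U(\xi_a,\xi_b)^{-1}.
\]
Then $\Phi(1)=\tau^k$, $\Phi(\tau)=1$, $\Phi(\infty)=\xi_1\cdots\xi_k$, and the
residue of $\Phi$ at $\xi_a$ is $(\xi_a-1)(\xi_a-\tau)\Phi_a$. The residue theorem
for $\Phi(\zeta)/(\zeta-\tau)$ gives
\begin{equation}\label{A}
\sum_a(\xi_a-1)\,\Phi_a=\xi_1\cdots\xi_k-1.
\end{equation}
The product $\prod_bU(\xi_b,\zeta)^{-1}$ equals $\tau^k$ at $\zeta=\tau$ and
$\tau^k/(\xi_1\cdots\xi_k)$ at $\zeta=0$. Dividing it by $\zeta(\zeta-\tau)$ and
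summing residues gives
\begin{equation}\label{B}
\sum_a(\xi_a-1)\prod_{b\ne a}\frac{\xi_b}{U(\xi_b,\xi_a)}
=\tau^{k-1}(\xi_1\cdots\xi_k-1).
\end{equation}
(That these two sums are proportional is the lemma in \cite[\S II]{TW6}.) With
Sym denoting the average over permutations of the variables, the third identity
is
\begin{equation}\label{sym}
\mathrm{Sym}\sum_{s_1<\cdots<s_k\le x}\ \prod_{i<j}U(\xi_i,\xi_j)\prod_i\xi_i^{s_i-1}
=\frac1{k!}\prod_{i\ne j}U(\xi_i,\xi_j)\prod_i\frac{\xi_i^x}{\xi_i-1}.
\end{equation}
It is a form of identity (1.6) of \cite{TW1}. To prove it, note that the sum of
$\prod\xi_i^{s_i-1}$ is $\prod_i\xi_i^x/(\xi_1\cdots\xi_i-1)$. Divide by
$\prod_{i\ne j}U(\xi_i,\xi_j)$, group the permutations according to the variable
in the last place, and use induction and (\ref{A}).

\medskip
Now suppose $Y$ is finite. Write $P_S(X;t)$ for the transition probability of
$k$-particle ASEP from $S=\{s_1<\cdots<s_k\}$ to $X$. The duality of Sch\"utz
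\cite{Sc}, used for ASEP currents in \cite{IS,BCS}, says that for $|X|=k$
\begin{equation}\label{dual}
\E_Y\,Q_X=\sum_{|S|=k}Q_S(Y)\,P_S(X;t).
\end{equation}
Indeed, jumps across the bond $(y,y+1)$ do not affect $Q_X$ if $X$ contains both
or neither of its ends. If $X$ contains only $y$, and $X'$ has $y+1$ in its
place, the generator of that bond sends $Q_X$ to $qQ_{X'}-pQ_X$ and $Q_{X'}$ to
$pQ_X-qQ_{X'}$. So $\E_YQ_X$ is a bounded solution of the $k$-particle forward
equation.

Theorem 2.1 of \cite{TW1} states that, with integration over small circles about
zero,
\[
P_X(S;t)=\sum_{\sigma\in\mathbb S_k}\int\prod_{i<j}
\frac{U(\xi_j,\xi_i)}{U(\xi_{\sigma(j)},\xi_{\sigma(i)})}\,
\prod_i\xi_{\sigma(i)}^{s_i}\,\xi_i^{-x_i-1}e^{\ep(\xi_i)t}\,d\xi.
\]
By reversibility $P_S(X;t)=\tau^{\sum(x_i-s_i)}P_X(S;t)$. The substitutions
$\xi_i\to\tau/\xi_i$ preserve $\ep$ and interchange the arguments of $U$. So
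(\ref{dual}) becomes $\E_YQ_X=u(x_1,\ldots,x_k)$, where
\begin{equation}\label{u}
u(x_1,\ldots,x_k)=\tau^{k(k-1)/2}\int_{\C_R^k}\prod_{i<j}U(\xi_i,\xi_j)\,
\prod_i\frac{\xi_i^{x_i-1}e^{\ep(\xi_i)t}}{\xi_i-\tau}\;\Psi_Y(\xi)\,d\xi
\end{equation}
and $\Psi_Y$ is the symmetric Laurent polynomial
\begin{equation}\label{Psi}
\Psi_Y(\xi)=\frac{\prod_i(\xi_i-\tau)}{\tau^{k(k-1)/2}}\sum_{|S|=k}Q_S(Y)
\sum_{\sigma\in\mathbb S_k}\ \prod_{i<j}U(\xi_{\sigma(i)},\xi_{\sigma(j)})^{-1}
\prod_i\xi_{\sigma(i)}^{-s_i}.
\end{equation}
We use (\ref{u}) to define $u$ on all of $\Z^k$. The main point of the proof is
that $\Psi_Y$ is a superposition of products, with a measure that does not
depend on $k$. This is in the spirit of the Cauchy identities and orthogonality
relations for Bethe functions in \cite{BP}, but we give a direct proof.

\stm{Lemma 1.} \emph{For finite $Y$, all $k\ge0$, and $|\xi_a|\ge R$,}
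\begin{equation}\label{avg}
\Psi_Y(\xi_1,\ldots,\xi_k)=\int\prod_{a=1}^kg_z(\xi_a)\,d\mu_Y(z).
\end{equation}

\noindent\textbf{Proof.} Every finite configuration is built from the empty one by
two operations, putting a hole in front and putting a particle in front:
\[
Y^0=Y+1,\qquad Y^1=\{1\}\cup(Y+1).
\]
Let $\hat\xi_a$ denote the variables other than $\xi_a$. From (\ref{Psi}),
\begin{align}
\xi_1\cdots\xi_k\,\Psi_{Y^0}(\xi)&=\Psi_Y(\xi),\label{r0}\\
\xi_1\cdots\xi_k\,\Psi_{Y^1}(\xi)&=\tau^k\,\Psi_Y(\xi)
+\sum_a(\xi_a-\tau)\,\Phi_a\,\Psi_Y(\hat\xi_a).\label{r1}
\end{align}
In (\ref{r1}) the first term comes from the sets with $s_1>1$, and the $a$th
summand from $s_1=1$, $\sigma(1)=a$.

We shall show that the right side of (\ref{avg}) satisfies (\ref{r0}) and
(\ref{r1}) for all $Y$, finite or not. This is enough. For $k=0$ both sides of
(\ref{avg}) equal 1, since the densities of the $\nu_H$ are analytic inside the
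contours. For $k\ge1$ and $Y=\emptyset$ we have $Y^0=Y$, so (\ref{r0}) forces both
sides to vanish.

Fix $H=\{b_1<\cdots<b_n\}$ and write $I_H(\xi)=\int\prod_ag_z(\xi_a)\,d\nu_H(z)$.
In computing residues we may assume the $z_j$ distinct.

A set $H$ of holes of $Y$ gives rise to two sets of holes of $Y^0$, namely $H+1$
and $\{1\}\cup(H+1)$. Their coefficients in (\ref{mu}) are $\tau^{-n}$ and 1 times
that of $H$. So (\ref{r0}) will follow from
\begin{equation}\label{hole}
I_{\{1\}\cup(H+1)}=(\xi_1\cdots\xi_k)^{-1}I_H-\tau^{-n}I_{H+1}.
\end{equation}
The integrand on the left is that of $I_{H+1}$ times
\[
\frac1{z_0-1}\prod_{j=1}^nU(z_0,z_j)\prod_aG(z_0,\xi_a),
\]
where $z_0$ is the new variable. We expand the $z_0$-contour. Since
\[
U(\infty,z)=z^{-1},\quad G(\infty,\xi)=\xi^{-1},\quad
U(1,z)=\tau^{-1},\quad G(1,\xi)=1,
\]
the contributions from $\infty$ and from $1$ are the two terms on the right of
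(\ref{hole}). The other poles passed are at $z_j^*=1+\tau-\tau/z_j$. The residue
there of $U(z_0,z_j)/(z_0-1)$ is $(\tau-z_j)/(\tau z_j)$, and
\[
U(z_j^*,z_i)=\frac1{\tau\,U(z_i,z_j)},\qquad
G(z_j^*,\xi)\,G(z_j,\xi)=\frac{z_j+\xi-1-\tau}{((1+\tau)z_j-\tau)\,\xi-\tau z_j}.
\]
Thus the poles at $z_j=\tau/\xi_a$ have disappeared. The pole at $z_j=0$ is
cancelled by the factor $z_j^{b_j}$ in $d\nu_{H+1}$, and those at $z_j=z_i$ by the
factors $U$ in it. So this residue is analytic for $|z_j|\le\rho$ and integrates
to zero, which proves (\ref{hole}).

The holes of $Y^1$ are those of $Y$ moved by one, so for (\ref{r1}) we must show
that its right side, applied to $I_H$, gives $\xi_1\cdots\xi_k\,I_{H+1}$. We
apply the residue theorem to $\Phi(\zeta)/((\zeta-1)g_z(\zeta))$. Its poles are at
$1$, the $\xi_a$, and the points $1+\tau-z_j$. We have $g_z(1)=1$,
$g_z(\infty)=\prod z_j^{-1}$, and
\[
\Phi(1+\tau-z_j)=\prod_aG(z_j,\xi_a)^{-1},\qquad G(z_i,1+\tau-z_j)=U(z_j,z_i).
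\]
After multiplying by $\prod_ag_z(\xi_a)$ we obtain the identity of rational
functions
\begin{multline}\label{res}
\tau^k\prod_ag_z(\xi_a)+\sum_a(\xi_a-\tau)\,\Phi_a\prod_{b\ne a}g_z(\xi_b)\\
=\prod_jz_j\prod_a\xi_a\,g_z(\xi_a)
-\sum_j(z_j-1)\prod_{i\ne j}\frac{\prod_aG(z_i,\xi_a)}{U(z_j,z_i)}.
\end{multline}
Now integrate with respect to $\nu_H$. The first term on the right gives
$\xi_1\cdots\xi_k\,I_{H+1}$. The $j$th term of the last sum, multiplied by the
density of $\nu_H$, is analytic for $|z_j|\le\rho$ and gives zero. \qed

The second lemma lets us move the sites of $X$ past all the summation variables.

\stm{Lemma 2.} \emph{Let $X=\{x_1<\cdots<x_l\}\subset(-\infty,x]$. For a set $T$
let $\kappa(T)$ be the number of pairs $(x_j,y)$ with $y\in T$ and $x_j<y$. Then}
\[
\sum_{\substack{T\subset(-\infty,x]\setminus X\\ |T|=k}}
\tau^{-\kappa(T)}\,\E_YQ_{X\cup T}
=\tau^{-kl}\sum_{s_1<\cdots<s_k\le x}u(x_1,\ldots,x_l,s_1,\ldots,s_k).
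\]

\noindent\textbf{Proof.} We first show that for any $n$ and $y$, with the
undisplayed arguments fixed,
\begin{equation}\label{exch}
\sum_{s_1<\cdots<s_n\le y}u(\ldots,y,s_1,\ldots,s_n,\ldots)
=\tau^n\sum_{s_1<\cdots<s_n<y}u(\ldots,s_1,\ldots,s_n,y,\ldots).
\end{equation}
In (\ref{u}) let $\zeta$ be the variable attached to $y$ and $\xi_1,\ldots,\xi_n$
those attached to the $s_b$. Apart from their powers and the factors $U$ that
join them to one another, the integrand is symmetric in these $n+1$ variables.
We sum under the integral and use (\ref{sym}). The two integrands become a
common symmetric factor times, respectively,
\[
(\zeta-1)\prod_b\frac{\xi_b}{U(\xi_b,\zeta)}\qquad\text{and}\qquad
\tau^n(\zeta-1)\prod_b\frac1{U(\zeta,\xi_b)}.
\]
These have the same symmetrization, by (\ref{A}) and (\ref{B}) with $k=n+1$.

Now start from the right side of the lemma. Fix the $s_b$ that exceed $x_l$ and
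use (\ref{exch}) to move $x_l$ past the others. Do the same with
$x_{l-1},\ldots,x_1$ in turn. At the end the arguments of $u$ are increasing, the
$s_b$ form an arbitrary $k$-subset $T$ of $(-\infty,x]\setminus X$, and we have
gained the factor $\tau^{kl-\kappa(T)}$. \qed

We can now prove (\ref{master}) for finite $Y$. If $X$ is occupied and $y$ is the
$i$th occupied site not in $X$, then $\tau^{-\kappa(\{y\})}Q_{\{y\}}=\tau^{i-1}$.
Expanding the product $(\la;\tau)_{N_x-l}$ therefore gives
\begin{equation}\label{expand}
Q_X\,(\la;\tau)_{N_x-l}=\sum_{T\subset(-\infty,x]\setminus X}
(-\la)^{|T|}\,\tau^{-\kappa(T)}\,Q_{X\cup T}.
\end{equation}
Take expectations, apply Lemma 2, and insert (\ref{u}) with variables
$\zeta_1,\ldots,\zeta_l,\xi_1,\ldots,\xi_k$. The total exponent of $\tau$ is
$\binom{k+l}2-kl=\binom l2+\binom k2$. By Lemma 1, (\ref{sym}) and
(\ref{cauchy}), the part that involves $k$ is
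\[
\frac{(-\la q)^k}{k!}\int_{\C_R^k}
\det\big(g_z(\xi_i)\,U_\zeta(\xi_i)\,K(\xi_i,\xi_j)\big)_{i,j\le k}\,d\xi.
\]
Its sum over $k$ is $\det(I-\la q\,g_zU_\zeta K)$, and this is (\ref{master}).

For infinite $Y$ we apply this to $Y\cap[1,n]$ and let $n\to\infty$. We saw that
the right side converges. Under the basic coupling, $N_x$ increases with $n$, and
almost surely the configuration on $(-\infty,x]$ at time $t$ eventually agrees
with the one for $Y$. If $\tau<1$ the random variable in (\ref{master}) is
bounded. If $\tau\ge1$ it is dominated by $(-\Lambda;\tau)_{N_x}$ with
$\Lambda=\tau^l(1+|\la|)$, and this is integrable by Fatou's lemma and the case
$l=0$ for finite configurations. So (\ref{master}) holds for all $Y$. From now on
we define $\Psi_Y$ for all $Y$ by (\ref{avg}).

It remains to treat a finite set of holes $H=\{b_1<\cdots<b_r\}$. Let $J_H$ be the
integral $I_H$ with $\C_\rho$ replaced by $\C_R$. Expanding the determinants, we
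see that it suffices to show $J_H=\Psi_Y$. Both equal 1 for the step, and $Y$ is
built from the step by our two operations. So we need only check (\ref{r0}) and
(\ref{r1}) for $J_H$.

In the calculation for (\ref{hole}) all finite poles are now inside the
$z_0$-contour. Only the contribution from infinity remains, and this is
(\ref{r0}). For (\ref{r1}) we integrate (\ref{res}). The $j$th term of the last
sum, times the density of $\nu_H$, depends on $z_j$ only through
\[
z_j^{b_j-1}\prod_{i<j}\frac{U(z_i,z_j)}{U(z_j,z_i)},
\]
whose poles are at $z_j=\tau/(1+\tau-z_i)$ with $i<j$. Consider the residue at one
of them as a function of $z_i$. It is analytic for $|z_i|\ge R$, the poles at
$z_i=z_{i'}$ being cancelled by the remaining factors $U$. At infinity it is
$O(z_i^{b_i-b_j-1})=O(z_i^{-2})$. Hence it integrates to zero. This completes the
proof of Theorems 1 and 2.

\stm{Remark.} Formula (\ref{master}) also determines the joint law of $N_x$ and the
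occupied set $X'$ in a window $(x-L,x]$. For $X$ in the window, $Q_X$ vanishes
unless $X\subset X'$, and then it is $\tau^{|X|N_x}$ times a positive constant
depending on $X$ and $X'$. The resulting linear system is triangular. At most $L$
variables $\zeta_j$ are needed, however large $N_x$ is. The blocks of \cite{TW6}
are the case where $X'$ is the whole window.

\head{III. The Question of a Single Determinant}

For $l=0$ formula (\ref{master}) may be written
\[
\E_Y(\la;\tau)_{N_x}=\sum_{k\ge0}\frac{(-\la)^k}{k!}
\int_{\C_R^k}W_k(\xi)\prod_i\xi_i^xe^{\ep(\xi_i)t}\,d\xi,
\]
where $W_k$ is the product of (\ref{cauchy}) and $\Psi_Y$. It does not depend on
$x$ or $t$. The argument of \cite{TW2} consists in recognizing $W_k$ as a
determinant. Accordingly we call $Y$ \emph{determinantal} if there are a disc
$\Omega$ in $|\xi|>R$ and an analytic function $A$ on $\Omega\times\Omega$ such
that
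\[
W_k(\xi)=\det\big(A(\xi_i,\xi_j)\big)_{i,j\le k}
\quad\text{on $\Omega^k$, for all $k$.}
\]

\stm{Theorem 3.} \emph{(a) If $Y$ has exactly one hole, at $h$, it is
determinantal with
\[
A(\xi,\xi')=\frac{q}{p+q\xi\xi'-\xi}-\frac{\tau^{h-1}\,\xi^{-h}}{\xi'-\tau}.
\]
(b) No finite configuration with two or more particles is determinantal.\\
(c) The determinantal configurations form a meager subset of $\{0,1\}^{\Z^+}$.}

\medskip\noindent\textbf{Proof.} (a) With $d(\xi)=(z+\xi-1-\tau)/(\xi-\tau)$ one
checks that
\[
\frac{d(\xi')}{d(\xi)}\;\frac{q\,G(z,\xi)}{p+q\xi\xi'-\xi}
=\frac{q}{p+q\xi\xi'-\xi}+\frac{1-z}{(z\xi-\tau)(\xi'-\tau)}.
\]
The $k\times k$ determinant of the right side is an affine function of the vector
with entries $(1-z)/(z\xi_i-\tau)$. The measure $z^{h-1}dz/(z-1)$ on $\C_R$ has
total mass 1, so we may integrate inside the determinant. This gives $A$.

(b) Let $N=|Y|$ and suppose that $A$ exists. By (\ref{Psi}) we have
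$W_{N+1}=W_{N+2}=0$, while $W_N\not\equiv0$. Choose $N$ points of $\Omega$ at which
$W_N\ne0$, and let $A'$ be the Schur complement of $A$ with respect to them. Then
$A'(\xi,\xi)=0$ and $A'(\xi,\xi')A'(\xi',\xi)=0$, so $A'=0$ by analyticity. Thus
$A$ has finite rank, and therefore so does
\[
W_2(\xi,\xi')=A(\xi,\xi)A(\xi',\xi')-A(\xi,\xi')A(\xi',\xi).
\]
It follows that the rational functions $W_2(\,\cdot\,,\xi')$ with $\xi'\in\Omega$
span a finite-dimensional space, so their poles lie in a fixed finite set. But by
(\ref{Psi})
\[
W_2(\xi,\xi')=\sum_{|S|=2}Q_S(Y)\,
\frac{U(\xi',\xi)\,\xi^{-s_1}\xi'^{-s_2}+U(\xi,\xi')\,\xi'^{-s_1}\xi^{-s_2}}
{(\xi-1)(\xi'-1)}.
\]
The residue at $\xi=1+\tau-\tau/\xi'$ is a rational function of $\xi'$. It is
nonzero for large positive $\xi'$, where all its terms have the same sign. So
there is a pole that moves with $\xi'$, a contradiction.

(c) It suffices to consider countably many discs, and the configurations in (b)
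are dense. So we need only show that if $Y_n\to Y$, and each $Y_n$ has a kernel
$A_n$ on one fixed disc $\Omega$, then $Y$ cannot be as in (b). Suppose it is. By
the estimates of Section II, each $W_k$ for $Y_n$ converges locally uniformly to
the one for $Y$. Choose $\xi_0\in\Omega$ at which the limiting $W_1$ is nonzero,
and put
\[
b_n(\xi)=A_n(\xi,\xi_0)A_n(\xi_0,\xi),\qquad
c_n(\xi,\xi')=A_n(\xi,\xi')A_n(\xi',\xi_0)A_n(\xi_0,\xi).
\]
The function $b_n$, and the sum and product of $c_n(\xi,\xi')$ and
$c_n(\xi',\xi)$, are polynomials in principal minors of order at most three.
Hence the $c_n$ are locally bounded, and $b_n$ converges locally uniformly to a
function whose value at $\xi_0$ is $W_1(\xi_0)^2\ne0$. On a small disc about
$\xi_0$ the kernels
\[
\frac{c_n(\xi,\xi')}{b_n(\xi)}
=A_n(\xi,\xi')\,\frac{A_n(\xi',\xi_0)}{A_n(\xi,\xi_0)}
\]
are therefore analytic and uniformly bounded for large $n$. They have the same
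principal minors as the $A_n$. By Montel's theorem $Y$ is determinantal, contrary
to (b). \qed

\head{IV. A Scaling Limit}

Assume now that $p<q$, and put $\gamma=q-p$. Let $\Gamma$ be the line
$\mathrm{Re}\,w=1$ and define
\[
V(w,w')=\frac{w-w'}{w-\tau w'},\qquad
L_{a,\omega}(w,w')=\frac{e^{w^2/2+aw}}{w'-\tau w}\,\prod_{j=1}^mV(\omega_j,w).
\]
For variables on $\Gamma$ we have $|w'-\tau w|\ge1-\tau$ and
$|V(\omega_j,w)|\le1+|w|$. So by Hadamard's inequality the Fredholm series
$\det(I-L_{a,\omega})$ on $\Gamma$ converges uniformly for $\omega\in\Gamma^m$.

\stm{Theorem 4.} \emph{For every infinite $Y\subset\Z^+$ and every $m$, the vector
$\big((x_j(t)+\gamma t)/\sqrt t\,\big)_{j\le m}$ converges in distribution as
$t\to\infty$. The limit has density
\begin{equation}\label{dens}
\frac1{(1-\tau)^m}\int_{\Gamma^m}\prod_{i<j}V(\omega_i,\omega_j)\,
\prod_je^{\omega_j^2/2+a_j\omega_j}\;\det(I-L_{a_m,\omega})\,d\omega
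\end{equation}
on $\mathcal W_m=\{a_1<\cdots<a_m\}$.}

\medskip
Since (\ref{dens}) does not involve $Y$, the one-particle limit conjectured in
\cite{TW2} and proved for the step in \cite{TW3} holds for every infinite $Y$.

For the step, (\ref{dens}) is what Theorem 2 gives formally under the
substitutions $\xi=e^{w/\sqrt t}$, $\zeta=e^{\omega/\sqrt t}$. To justify this by
steepest descent one would have to pass many poles, so we proceed differently.
Define
\[
v_k(a)=\int_{\Gamma^k}\prod_{i<j}V(w_i,w_j)\prod_je^{w_j^2/2+a_jw_j}\,dw,\qquad
[k]!=\frac{(\tau;\tau)_k}{(1-\tau)^k}.
\]
The limit in the following lemma is a system of Brownian particles with
asymmetric collisions \cite{KPS}, for which Sasamoto and Spohn \cite{SS} gave a
Bethe Ansatz formula. We prove directly the statement that we need.

\stm{Lemma 3.} \emph{For $k$-particle ASEP with any initial configuration, the
vector $\big((x_j(t)+\gamma t)/\sqrt t\,\big)_{j\le k}$ converges in distribution.
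The limit has density $[k]!\,v_k$ on $\mathcal W_k$.}

\medskip\noindent\textbf{Proof.} Write $v=v_k$. The contours may be moved to
$\mathrm{Re}\,w_j=c_j$ for any $c$ in the convex set where $c_i>\tau c_j$ for all
$i<j$. Thus $v$ and each of its derivatives is $O(e^{c\cdot a})$. Let
$\delta=1/(2k)$, and take $c=(1,\delta,\ldots,\delta)$ and
$c=(\delta,\ldots,\delta,-1)$. We find that $v$ and its derivatives are
$O(e^{-\max|a_j|/2})$ within any bounded distance of $\mathcal W_k$.

Since $V$ is homogeneous of degree zero, $t^{-k/2}v(b/\sqrt t)$ satisfies the heat
equation $\partial_t=\frac12\Delta_b$. Also
\begin{equation}\label{bc}
(q\,\partial_i-p\,\partial_{i+1})\,v=0\quad\text{when }a_i=a_{i+1},
\end{equation}
because the integrand is then antisymmetric in $w_i$ and $w_{i+1}$.

Put $f(X,t)=t^{-k/2}v((X+\gamma t)/\sqrt t)$, where $\gamma t$ is added to each
coordinate. With $e_i$ the unit vectors, the right side of the forward equation
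at an ordered $X$, applied to $f$, is
\begin{multline*}
\sum_i\big[p\,f(X-e_i)+q\,f(X+e_i)-f(X)\big]\\
-\sum_{i:\ x_{i+1}=x_i+1}\big[p\,f(X-e_{i+1})+q\,f(X+e_i)-f(X)\big].
\end{multline*}
By Taylor's theorem the first sum is $\partial_tf+O(t^{-(k+3)/2})$. Expanding about
$X-e_{i+1}$ and using (\ref{bc}), we see that each term of the second is
$O(t^{-(k+2)/2})$. Both bounds carry an exponentially decaying factor in the
scaled variables, and the second sum is supported on $k-1$ hyperplanes. So for
$t\ge1$ the function $f$ satisfies the forward equation with an error whose
$\ell^1$ norm is $O(t^{-3/2})$. The semigroup is a contraction on $\ell^1$, and so
\begin{equation}\label{l1}
\Big\|f(\,\cdot\,,t)-\sum_Sf(S,s)\,P_S(\,\cdot\,;t-s)\Big\|_1=O(s^{-1/2})
\end{equation}
uniformly for $t\ge s\ge1$.

If we attach the clocks to the labels of the particles, the jumps are the maps
$x_j\to\min(x_j+1,x_{j+1}-1)$ and $x_j\to\max(x_j-1,x_{j-1}+1)$. These do not
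increase the supremum distance between two configurations. Let $\psi$ be bounded
and Lipschitz, and let $E(t)$ be the expectation of $\psi$ at the scaled vector.
It follows that $E(t)$ changes by $o(1)$ if we change the initial configuration,
or run the process for a time $t-s$ with $s$ fixed. In (\ref{l1}) we let
$t\to\infty$ and then $s\to\infty$, and obtain
\[
M\,E(t)\to\int_{\mathcal W_k}\psi\,v\,da,\qquad
\text{where }M=\int_{\mathcal W_k}v\,da.
\]

It remains to show that $M=1/[k]!$. Under $\xi=e^{\epsilon w}$ with
$\epsilon\to0$ we have $U\to V$, and (\ref{sym}) becomes
\begin{equation}\label{sym2}
\mathrm{Sym}\int_{s_1<\cdots<s_k<a}\prod_{i<j}V(w_i,w_j)\prod_ie^{s_iw_i}\,ds
=\frac1{k!}\prod_{i\ne j}V(w_i,w_j)\prod_i\frac{e^{aw_i}}{w_i}.
\end{equation}
Combining this with the identity
$\sum_\sigma\prod_{i<j}V(w_{\sigma(i)},w_{\sigma(j)})^{-1}=[k]!$ of
\cite[III\,(1.4)]{M} gives
\[
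[k]!\,M=\lim_{a\to+\infty}\int_{\Gamma^k}\prod_{i<j}V(w_i,w_j)
\prod_j\frac{e^{w_j^2/2+aw_j}}{w_j}\,dw.
\]
Move the contours to $c=(\delta,\ldots,\delta,-1)$. The new integral is
$O(e^{-a/2})$. Since $V(w,0)=1$, the residue at $w_k=0$ is the same integral with
$k-1$ variables. By induction the limit is 1. \qed

To prove Theorem 4 we regard $X\mapsto\E_YQ_X$, for $|X|=n$, as a positive
measure. Since $\tau<1$, formula (\ref{dual}) extends to infinite $Y$ by dominated
convergence, and the total mass is
\[
\sum_{|S|=n}Q_S(Y)=\sum_{0\le i_1<\cdots<i_n}\tau^{i_1+\cdots+i_n}
=\frac{\tau^{n(n-1)/2}}{(\tau;\tau)_n}.
\]
This does not depend on $Y$. By Lemma 3 the scaled measure converges weakly to
$\tau^{n(n-1)/2}(1-\tau)^{-n}\,v_n(a)\,da$ on $\mathcal W_n$.

Now take (\ref{expand}) with $\la=1$, $l=m$ and $x=x_m$. Multiply by a bounded
continuous function of $(X+\gamma t)/\sqrt t$, sum over $X$, and take
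expectations. The terms with $|T|=k$ are integrals against the above measure
with $n=k+m$, one for each way of interleaving $T$ and $X$. Their total is at most
a constant times
\[
\binom{k+m}{m}\,\tau^{-km}\,\tau^{(k+m)(k+m-1)/2},
\]
uniformly in $t$, and this is summable over $k$. So we may pass to the limit term
by term. The vector converges in distribution, and the limiting density is
\[
\tau^{-\binom m2}\sum_{k\ge0}\frac{(-1)^k\,\tau^{\binom{k+m}2}}{(1-\tau)^{k+m}}
\int_{s_1<\cdots<s_k<a_m}\tau^{-\kappa(s)}\,v_{k+m}(a\cup s)\,ds.
\]
Here $a\cup s$ is arranged in increasing order, and $\kappa(s)$ is the number of
pairs with $a_j<s_i$.

The rest is as in Section II. The limits of (\ref{A}), (\ref{B}) and
(\ref{cauchy}) under $\xi=e^{\epsilon w}$ are
\[
\sum_iw_i\prod_{j\ne i}V(w_i,w_j)^{-1}=\sum_iw_i,\qquad
\sum_iw_i\prod_{j\ne i}V(w_j,w_i)^{-1}=\tau^{k-1}\sum_iw_i,
\]
\[
\det\Big(\frac1{w_j-\tau w_i}\Big)_{i,j\le k}
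=\frac{\tau^{k(k-1)/2}}{(1-\tau)^k}\prod_{i\ne j}V(w_i,w_j)\prod_i\frac1{w_i}.
\]
The $s$-integrations may be done first, since $\mathrm{Re}\,w_i=1$. With
(\ref{sym2}) and the first two identities, the proof of Lemma 2 shows that the
integral in the series equals
\[
\tau^{-km}\int_{s_1<\cdots<s_k<a_m}v_{k+m}(a_1,\ldots,a_m,s_1,\ldots,s_k)\,ds.
\]
By (\ref{sym2}) and the third identity, the $k$th term of the series is then
(\ref{dens}) with the determinant replaced by the $k$th term of its expansion. The
expansion converges uniformly in $\omega$, and Theorem 4 follows.

\end{document}
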